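# The sharp sampling exponent of the stochastic vortex method for the forced 3D Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontbona proved that his system of $n$ stochastic vortices converges pathwise, for small time, at rate $(\log n)^{-1/9}$. For the same system and data we prove the rate $n^{-1/3+o(1)}$, on every interval on which the mild solution exists. We show that the sampling error at blob size $\varepsilon$ is $n^{o(1)}(n\varepsilon)^{-1/2}$, with matching upper and lower bounds. This holds for $\varepsilon=n^{-b}$ and every $b\in(0,1)$, so the blobs may be far smaller than the distance between particles.

## 1. Setting and results

### 1.1 The method

Fix $\nu,T>0$ and $p\in(3/2,3)$. Let $w_0\in L^1\cap L^p$ and $g\in L^\infty(0,T;L^1\cap L^p)$ be divergence-free fields on $\mathbb R^3$, not both zero. Let $K(x)\omega=-\frac{x\wedge\omega}{4\pi|x|^3}$. For a Schwartz function $\varphi$ of integral one, put $\varphi_\varepsilon=\varepsilon^{-3}\varphi(\cdot/\varepsilon)$, $K_\varepsilon=\varphi_\varepsilon*K$ and $K_0=K$. We write $\nabla K_\varepsilon(x)\omega$ for the Jacobian matrix of $x\mapsto K_\varepsilon(x)\omega$. Consider
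$$w^\varepsilon(t)=e^{\nu t\Delta}w_0+\int_0^te^{\nu(t-s)\Delta}\big[g+\operatorname{curl}(u^\varepsilon\wedge w^\varepsilon)\big](s)\,ds,\qquad u^\varepsilon=K_\varepsilon*w^\varepsilon.\tag{1}$$
For $\varepsilon=0$ this is the vorticity equation. **Our only assumption on $T$ is that it has a solution $w\in L^\infty(0,T;L^p)$.** Put $u=K*w$.

Let $\bar h=\|w_0\|_1+\int_0^T\|g(t)\|_1dt$. Let $(\tau^i,X_0^i)$ be independent with law $\bar h^{-1}(\delta_0(dt)|w_0|dx+|g|\,dt\,dx)$. Let $h^i$ be the vector of length $\bar h$ in the direction of $w_0(X_0^i)$ if $\tau^i=0$, and of $g(\tau^i,X_0^i)$ otherwise. These variables are $\mathcal F_0$-measurable, and the $B^i$ are independent $(\mathcal F_t)$-Brownian motions. Write
$$\mathbf 1^i=1_{\{t\ge\tau^i\}},\quad \mathbf 1^{ij}=\mathbf 1^i\mathbf 1^j,\quad \tau^{ij}=\tau^i\vee\tau^j,\quad X^{ij}=X^i-X^j,\quad \sum\nolimits_j^*=\frac1n\sum_{j\ne i}\mathbf 1^{ij}.$$
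The particle system of [F10] is, with $\Phi_0^i=I_3$,
$$dX^i=\sqrt{2\nu}\,\mathbf 1^idB^i+\sum\nolimits_j^*K_\varepsilon(X^{ij})\chi_R(\Phi^j)h^j\,dt,\qquad \dot\Phi^i=\sum\nolimits_j^*\big[\nabla K_\varepsilon(X^{ij})\chi_R(\Phi^j)h^j\big]\chi_R(\Phi^i).\tag{2}$$
Here $\chi_R$ is bounded, Lipschitz, and equal to the identity on $\{|\Phi|\le R\}$. We also allow $R=\infty$, meaning no truncation; then (2) is solved up to its explosion time.

With the same initial data and noise, define the independent processes
$$d\bar X^i=\mathbf 1^i\big(\sqrt{2\nu}\,dB^i+u^\varepsilon(t,\bar X^i)dt\big),\qquad \dot{\bar\Phi}^i=\mathbf 1^i\nabla u^\varepsilon(t,\bar X^i)\bar\Phi^i.\tag{3}$$
Let $(\hat X^i,\hat\Phi^i)$ solve (3) with $u$ in place of $u^\varepsilon$. This is the nonlinear process of [F10]. Lemma 3 shows that these objects exist for small $\varepsilon$ and that $|\bar\Phi^i|\le R_0$ uniformly. Fix $R\in(R_0,\infty]$.

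### 1.2 Previous results

Esposito and Pulvirenti [EP] gave a fixed-time particle approximation for $g=0$. Fontbona [F06] proved pathwise propagation of chaos in that case, and Philipowski [Ph] obtained a rate for the vorticity in a variant of the system.

The best bounds I know for (2) are Theorems 5.2, 5.3 and 6.1 of [F10]. They bound the sampling error by $Cn^{-1/2}\exp(C\varepsilon^{-9})$. For small time or data and $R<\infty$, this gives a total error $(\log n)^{-1/9}$, or $(\log n)^{-k/9}$ with smoother data and a cutoff of order $k$.

Polynomially small blobs or algebraic rates are known in related settings.

- Long [L1, L2] obtained nearly optimal algebraic rates for the classical random vortex method. That theory concerns smooth flows and vortices started on a lattice, with blobs wider than the lattice spacing. (I describe the three-dimensional report [L2] from memory.)
- Giovagnini and Crisan [GC] prove convergence, without a rate, to the regularized 3D Navier–Stokes-$\alpha$ model, for $\varepsilon=n^{-b}$ with $b<1/3$.
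- Algebraic rates hold for many singular interactions without stretching [JW, ORT, HZZ]. These results do not cover the second equation of (2), which has no noise and a kernel of order $|x|^{-3}$.

### 1.3 New results

Fix any $\beta\in(0,1/2]$, let $\varepsilon=\varepsilon_n$, and assume throughout that
$$n^{-1+\beta}\le\varepsilon\le n^{-\beta}.\qquad\text{Put }\ \delta=(n\varepsilon)^{-1/2},\quad \Lambda=\log n.\tag{4}$$
An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(n^{-A})$ for every $A$. We write $U\prec V$ if $U\le n^\eta V$ w.o.p. for every $\eta>0$.

**Theorem 1.** (a) W.o.p., the solution of (2) exists on $[0,T]$ and the truncation is never active. Moreover,
$$\max_{i\le n}\sup_{t\le T}\big(|X^i_t-\bar X^i_t|+|\Phi^i_t-\bar\Phi^i_t|\big)\prec(n\varepsilon)^{-1/2}.$$
(b) If $R<\infty$, then for every $\eta>0$ and all large $n$,
$$\frac{n^{-\eta}}{\sqrt{n\varepsilon}}\le E\sup_{t\le T}|\Phi^1_t-\bar\Phi^1_t|\le E\sup_{t\le T}\big(|X^1_t-\bar X^1_t|+|\Phi^1_t-\bar\Phi^1_t|\big)\le\frac{n^{\eta}}{\sqrt{n\varepsilon}}.$$

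Say that $(H_k)$ holds if the moments of $\varphi$ of orders $1,\dots,k-1$ vanish and $\|\nabla^kw(t)\|_p\le Ct^{-1/2}$. Condition $(H_1)$ always holds, by (5) below. For $k\ge2$ this is the setting of [F10, §6]. Define the particle vorticity by $\langle\mu^n_t,f\rangle=\frac1n\sum_j\mathbf 1^jf(X^j_t)\chi_R(\Phi^j_t)h^j$.

**Theorem 2.** Assume $R<\infty$ and $(H_k)$. Let $\eta>0$ and $e_n=\varepsilon^k+n^\eta(n\varepsilon)^{-1/2}$. For large $n$,
$$E\sup_{t\le T}\big(|X^1_t-\hat X^1_t|+|\Phi^1_t-\hat\Phi^1_t|\big)\le Ce_n.$$
For all $t\in(0,T]$, bounded Lipschitz functions $f$ and unit balls $\mathsf B$,
$$E|\langle\mu^n_t-w(t),f\rangle|\le C\|f\|_{W^{1,\infty}}e_n,\qquad E\|K_\varepsilon*\mu_t^n-u(t)\|_{L^2(\mathsf B)}\le Ct^{-1/2}e_n.$$

Taking $\varepsilon=n^{-1/3}$ gives the rate $n^{-1/3+\eta}$ with no extra assumption on the data. Under $(H_k)$, taking $\varepsilon=n^{-1/(2k+1)}$ gives $n^{-k/(2k+1)+\eta}$.

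Besides the rate, the new points are the lower bound, the range $\varepsilon\ll n^{-1/3}$, and the removal of both the smallness condition and (in Theorem 1(a)) the truncation. I do not remove the factors $n^{\pm\eta}$, and I do not claim that the bias $\varepsilon^k$ is sharp.

**Method.** Bounding $\nabla K_\varepsilon$ in absolute value costs $\log n$ in Gronwall's lemma, hence a fixed power of $n$. We show that scales below $n^{-\kappa}$ average out along Brownian paths. This reduces the loss to $n^{C\kappa}$, with $\kappa$ arbitrarily small.

Several ingredients are borrowed:

- the consistency–stability scheme of vortex methods [L1];
- the Zvonkin, or Itô–Tanaka, trick [FGP];
- time freezing, as in Khasminskii's averaging method;
- Girsanov transforms of a subset of the particles [JTT];
- a stopped coupling with unequal logarithmic weights, in the spirit of [LP].

## 2. The mean-field processes

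Put $a=3/(2p)\in(1/2,1)$ and $1/q=1/p-1/3$. Primes denote conjugate exponents. In this section we drop the index $i$.

**Lemma 3.** For all small $\varepsilon\ge0$, (1) has a unique solution in $L^\infty(0,T;L^p)$. The following hold uniformly in $\varepsilon$.

1. $\|u^\varepsilon(t)\|_\infty\le Ct^{1/2-a}$ and $\|\nabla u^\varepsilon(t)\|_\infty\le Ct^{-a}$. Hence $|\bar\Phi|,|\bar\Phi^{-1}|\le R_0$.
2. The diffusion with drift $u^\varepsilon$ has transition density at most $C(t-s)^{-3/2}$. The density $\rho_t$ of $\bar X_t$ on $\{\tau\le t\}$ satisfies $\|\rho_t\|_r\le C(1+t^{-a+3/(2r)})$ for $1\le r\le\infty$.
3. $\langle w^\varepsilon(t),f\rangle=E[\mathbf 1f(\bar X_t)\bar\Phi_th]$ for bounded $f$.
4. Under $(H_k)$, $\|u^\varepsilon(t)-u(t)\|_q\le C\varepsilon^kt^{-1/2}$ and $E\sup_t(|\bar X_t-\hat X_t|+|\bar\Phi_t-\hat\Phi_t|)\le C\varepsilon^k$.

*Proof.* We use the local theory [F10, Theorems 3.6 and 3.8(i)]. For every $\varepsilon\ge0$, solutions in $L^\infty_tL^p$ are unique. One exists on a short interval, where
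$$\|w^\varepsilon(t)\|_r+t^{1/2}\|\nabla w^\varepsilon(t)\|_r\le C_rt^{-a+3/(2r)}\qquad(p\le r<q).\tag{5}$$
The interval and the constants are independent of $\varepsilon$, and depend on the data only through bounds on their $L^p$ norms. By restarting, (5) holds as long as $\|w^\varepsilon\|_p$ stays bounded. In particular it holds for $w$ on $[0,T]$.

The Hardy–Littlewood–Sobolev and Calderón–Zygmund inequalities give $\|K*v\|_q+\|\nabla K*v\|_p\le C\|v\|_p$. Also $\|e^{\nu t\Delta}\operatorname{curl}(v\wedge\tilde v)\|_p\le Ct^{-a}\|v\|_q\|\tilde v\|_p$. So, while $d(t)=\|w^\varepsilon(t)-w(t)\|_p\le1$,
$$d(t)\le C\int_0^t(t-s)^{-a}\big[d(s)+\min(1,\varepsilon^ks^{-1/2})\big]ds.$$
The minimum bounds $\|\varphi_\varepsilon*w-w\|_p$, by Taylor's formula. The singular Gronwall lemma gives $d(t)\le C\min(t^{1-a},\varepsilon^kt^{1/2-a})$, which tends to zero uniformly in $t$. Thus $w^\varepsilon$ extends to $[0,T]$, satisfies (5) there, and
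$$\|u^\varepsilon(t)-u(t)\|_q+\|\nabla u^\varepsilon(t)-\nabla u(t)\|_p\le C\varepsilon^kt^{-1/2}.$$

For part 1, use $\|v\|_\infty\le C\|v\|_r^{1-3/r}\|\nabla v\|_r^{3/r}$. Apply it first to $\nabla u^\varepsilon$ with $3<r<q$, using (5). Interpolation then gives $\|\nabla u^\varepsilon\|_q\le Ct^{-1/2}$. Now apply it to $u^\varepsilon$ with $r=q$.

The transition bound in part 2 is Nash's bound for divergence-free drifts [CL]. The transition operators and their adjoints are contractions on every $L^r$. Interpolating and integrating over the birth law gives the bound on $\rho_t$.

For part 3, let $\varepsilon>0$. By (1), $w^\varepsilon$ is divergence-free. Therefore $w^\varepsilon$ and, by Itô's formula, the density defined by the right side both solve
$$\partial_tv+(u^\varepsilon\cdot\nabla)v=\nu\Delta v+(\nabla u^\varepsilon)v+g,\qquad v(0)=w_0,$$
in $L^\infty_tL^p$. The coefficients are bounded, so uniqueness follows from the mild form. The case $\varepsilon=0$ follows by passing to the limit, using part 4.

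It remains to prove the pathwise bound in part 4. Gronwall's lemma gives $|\bar X_t-\hat X_t|\le C\int_0^t\mathbf 1|u^\varepsilon-u|(s,\hat X_s)ds$. By part 2,
$$\big\|\sup_{s\le t}|\bar X_s-\hat X_s|\big\|_{L^q(P)}\le C\varepsilon^kt^{1/2-a/q}.$$
Similarly,
$$\sup_t|\bar\Phi_t-\hat\Phi_t|\le C\int_0^T\mathbf 1\big(|\nabla u^\varepsilon-\nabla u|(\bar X_t)+|\nabla u(\bar X_t)-\nabla u(\hat X_t)|\big)dt.$$
The first integrand has mean at most $C\varepsilon^kt^{-1/2}\|\rho_t\|_{p'}\le C\varepsilon^k(t^{-1/2}+t^{1-2a})$.

For the second, let $\mathcal M_t$ be the maximal function of $|\nabla^2u(t)|$, so that $\|\mathcal M_t\|_p\le Ct^{-1/2}$. We use the standard inequality $|\nabla u(x)-\nabla u(\tilde x)|\le C|x-\tilde x|(\mathcal M_t(x)+\mathcal M_t(\tilde x))$. With $1/r=1-q'/p$,
$$\|\mathbf 1\mathcal M_t(\bar X_t)\|_{L^{q'}(P)}\le\|\mathcal M_t\|_p\|\rho_t\|_r^{1/q'}\le Ct^{-1/2}\big(1+t^{(3/2-a)/q'-a}\big),$$
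and likewise for $\hat X$. By Hölder's inequality, the second integrand has mean at most $C\varepsilon^k(t^{-a/q}+t^{2-3a})$. All these powers are integrable because $a<1$. ∎

## 3. A priori estimates

### 3.1 Conventions and kernels

From now on $n$ is large. Our w.o.p. estimates are uniform in deterministic parameters, so they hold simultaneously for polynomially many values. If a quantity is $n^C$-Lipschitz in a bounded parameter, a grid extends its estimate to all values. Sums $\frac1n\sum_j$ of pair quantities exclude $j=i$.

Put
$$\theta=\frac{1-a}{10},\qquad m_1=1+\frac1\theta,\qquad \langle x\rangle=|x|+\varepsilon,\qquad \bar\Omega^j=\bar\Phi^jh^j,$$
$$\mathfrak m_t(r)=r^3(r+\sqrt t)^{4\theta-2},\qquad |I|_*=\int_It^{\theta-1}dt+\Lambda^4\delta^2 .$$
For a family $\xi=(\xi^i)$, let $|\xi|_m=(\frac1n\sum_i|\xi^i|^m)^{1/m}$, with the maximum when $m=\infty$. For processes, let $\xi_t^*=(\xi_t^{i*})_i$, where $\xi^{i*}_t=\sup_{s\le t}|\xi^i_s|$.

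Since $a\le1-2\theta$, Lemma 3 and Hölder's inequality give
$$\|u^\varepsilon(t)\|_\infty\le Ct^{\theta-1/2},\qquad \|\nabla u^\varepsilon(t)\|_\infty+\|\rho_t\|_\infty\le Ct^{\theta-1},\qquad \int_{B(x,r)}\rho_t\le C\mathfrak m_t(r),\tag{6}$$
$$\sup_x\int|x-\tilde x|^{-1-2\theta}\big(\rho_t+|g(t)|\big)(\tilde x)\,d\tilde x\le C.\tag{7}$$

Define $\Psi^0(x)\omega=-\frac1{16\pi\nu}\nabla\big(\frac x{|x|}\wedge\omega\big)$ and $\Psi=\varphi_\varepsilon*\Psi^0$. Then $-2\nu\Delta\Psi=\nabla K_\varepsilon$. For $\ell>0$ put
$$\Psi_\ell=\frac1{2\nu}\int_0^{\ell^2}e^{s\Delta}\nabla K_\varepsilon\,ds,\qquad N_\ell=-2\nu\Delta\Psi_\ell=\nabla K_\varepsilon-e^{\ell^2\Delta}\nabla K_\varepsilon.$$
After rescaling by $\varepsilon+\sqrt s$, the functions $e^{s\Delta}\varphi_\varepsilon$ form a bounded set of Schwartz functions. Homogeneity, followed by integration in $s$, therefore gives
$$|\nabla^le^{s\Delta}K_\varepsilon|\le\frac{C_l}{(\langle x\rangle+\sqrt s)^{2+l}},\qquad |\nabla^l\Psi|\le\frac{C_l}{\langle x\rangle^{1+l}},\qquad |\nabla^l\Psi_\ell|\le\frac{C_l\min(1,\ell/\langle x\rangle)^{2\theta}}{\langle x\rangle^{1+l}}.\tag{8}$$
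If a kernel satisfies $|\nabla^lk|\le C\langle x\rangle^{-b-l}$ for $l=0,1$, then
$$|k(x_0)-k(x_1)|\le C\sum_{\alpha=0,1}\min\big(|x_0-x_1|\langle x_\alpha\rangle^{-b-1},\langle x_\alpha\rangle^{-b}\big).\tag{9}$$
To see this, use the mean value theorem if $|x_0-x_1|\le\frac12\min_\alpha\langle x_\alpha\rangle$, and the triangle inequality otherwise.

### 3.2 Stopping and change of measure

Let
$$\sigma=T\wedge\inf\Big\{t:\max_i\Big(\big\|\tfrac d{ds}(X^i-\bar X^i)\big\|_{L^2(0,t)}+|\Phi^i_t-\bar\Phi^i_t|\Big)\ge\delta^{1/2}\Big\}.$$
There is neither truncation nor explosion on $[0,\sigma]$. For all $t\le T$ and $\alpha\in[0,1]$, define
$$y^i_t=(X^i-\bar X^i)_{t\wedge\sigma},\qquad z^i_t=(\Phi^i-\bar\Phi^i)_{t\wedge\sigma},\qquad X^{i,\alpha}=\bar X^i+\alpha y^i.$$
Thus $\|\dot y^i\|_{L^2(0,T)}\le\delta^{1/2}$ and $|z^i|\le\delta^{1/2}$. For fixed $\alpha$, let $\Xi^i=(\tau^i,X^{i,\alpha})$ and $\bar\Xi^i=(\tau^i,\bar X^i)$.

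**Lemma 4.** For $J\subset\{1,\dots,n\}$ and a path functional $0\le G\le1$,
$$EG(\Xi^J)\le e^{|J|}\big(EG(\bar\Xi^J)\big)^{1-1/\Lambda}.\tag{10}$$
The same holds with $\Xi$ and $\bar\Xi$ exchanged. Moreover, if $0\le f\le A$ and $\sup_\xi Ef(\xi,\bar\Xi^1)\le\mu$, then w.o.p.
$$\frac1n\sum_jf(\Xi^i,\Xi^j)\le C\big(\mu+A\Lambda^2/n\big).\tag{11}$$

*Proof.* After birth, the drift of $X^{j,\alpha}$ differs from $u^\varepsilon(X^{j,\alpha})$ by at most $|\dot y^j|+Ct^{\theta-1}|y^j|$. Since $|y^j_t|\le\sqrt{t\delta}$, this difference has squared $L^2(0,T)$ norm at most $C\delta$.

Remove these differences, for $j\in J$ only, by Girsanov's theorem. Under the new measure $Q$, uniqueness for (3) shows that $\Xi^J$ has the $P$-law of $\bar\Xi^J$. The usual exponential martingale estimate gives
$$\|dP/dQ\|_{L^\Lambda(Q)},\ \|dQ/dP\|_{L^\Lambda(P)}\le e^{C\Lambda\delta|J|}\le e^{|J|}.$$
Hölder's inequality proves both forms of (10).

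For (11), we may assume $A=1$ and $\mu\ge1/n$. Write $f_j=f(\Xi^i,\Xi^j)$. By (10), $E\prod_{j\in J}f_j\le e(e^2\mu)^{|J|}$ whenever $i\notin J$. Hence
$$Ee^{\sum_jf_j}\le E\prod_j(1+2f_j)\le e(1+2e^2\mu)^n.$$
By Markov's inequality, (11) fails with probability at most $e^{-\Lambda^2}$. ∎

### 3.3 Sums of singular kernels

**Lemma 5.** Fix $\alpha,\ell\in[0,1]$. Put $r_{ij}=\langle X_t^{ij,\alpha}\rangle$ and $\zeta^{i,\alpha}_t=\Lambda\big(\frac1n\sum_j^*r_{ij}^{-4}\big)^{1/2}$. W.o.p. the following hold for all $i$, all $t$ and all intervals $I\subset[0,T]$.

(a) The indices $j$ split into *close* and *distant* ones so that
$$\sum\nolimits^*_{\rm close}r_{ij}^{-2}\le C\zeta_t^{i,\alpha},\qquad \sum\nolimits^*_{\rm close}r_{ij}^{-1}\le C\Lambda^2\delta^2,$$
$$\sum\nolimits^*_{\rm dist}r_{ij}^{-3}\le C\Lambda t^{\theta-1},\qquad \sum\nolimits^*_{\rm dist}r_{ij}^{-2-2\theta}\le Ct^{\theta-1/2},\qquad \sum\nolimits^*_{\rm dist}r_{ij}^{-1-2\theta}\le C.$$
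Also $\sum^*_{\rm dist}r_{ij}^{-2}|\xi^j|\le Ct^{\theta-1/2}|\xi|_{m_1}$ for every family $\xi$.

(b) We have
$$\int_I\sum\nolimits_j^*(r_{ij}+\ell)^{-3}dt\le C\log\Big(2+\frac1{\varepsilon+\ell}\Big)|I|_*,$$
$$\|\zeta^{i,\alpha}\|_{L^2(I)}\le C\Lambda\delta|I|_*^{1/2},\qquad \frac1n\sum_j\|\mathbf 1^{ij}r_{ij}^{-2}\|_{L^2(I)}\le C\Lambda^2|I|_*^{1/2}.$$
The first bound holds simultaneously for all $\alpha$.

(c) Let $b_{ij}$ be the value of $r_{ij}$ at time $\tau^j$. Summing over $j$ with $\tau^j>\tau^i$, we have for every $Y\ge0$
$$\frac1n\sum\min\big(\varepsilon^{-1},\ell^{2\theta}b_{ij}^{-1-2\theta}\big)\le C(\ell^{2\theta}+\Lambda^2\delta^2),$$
$$\frac1n\sum\min\big(Yb_{ij}^{-2},b_{ij}^{-1}\big)\le C\Lambda^{3/4}Y+C\Lambda^2(n^{-1/2}+\delta^2).$$

*Proof.* All drifts are bounded in $L^2(0,T)$. Gaussian tail bounds therefore give, w.o.p., for all $i,s,t$,
$$|X_t^{i,\alpha}-X_s^{i,\alpha}|\le\Lambda|t-s|^{1/2}+n^{-2}.\tag{12}$$

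(a) Apply (11) and (6) to $f=1\{\tau^j\le t,\ |X_t^{ij,\alpha}|\le r\}$, for dyadic $r\in[\varepsilon,1]$ and $t$ in a grid of mesh $n^{-4}$. Round other times up, using (12). A ball that contains a particle lies in the ball of twice the radius about that particle. Thus, w.o.p., for all $x$, $t$ and $r\ge\varepsilon$,
$$\tfrac1n\#\{j:\tau^j\le t,\ |X_t^{j,\alpha}-x|\le r\}\le C\big(\mathfrak m_t(r)+\Lambda^2/n\big).\tag{13}$$

Call $j$ close if $\mathfrak m_t(r_{ij})\le\Lambda^2/n$. Since $\mathfrak m_t$ is increasing, (13) shows that there are at most $C\Lambda^2$ close indices. Cauchy–Schwarz and $r_{ij}\ge\varepsilon$ give the first two bounds.

The fraction of indices that are distant and have $r_{ij}\le r$ is at most $C\mathfrak m_t(r)$. Hence
$$\sum\nolimits^*_{\rm dist}r_{ij}^{-b}\le C\sum_{r=2^l\varepsilon,\ l\ge0}r^{-b}\min(1,\mathfrak m_t(r)).$$
Taking $b=3$, $2+2\theta$ and $1+2\theta$ gives the next three bounds. The last follows from Hölder's inequality with exponents $1+\theta$ and $m_1$.

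(b) We use Khasminskii's lemma: if a nonnegative additive functional has mean at most $1/2$ from every starting point and time, then its exponential has mean at most $2$. For any deterministic path $\xi$, the transition bound gives
$$\sup_{s,x}E_{s,x}\int_s^T\langle\xi_t-\bar X_t\rangle^{-5/2}dt\le C\int_0^T(\sqrt t+\varepsilon)^{-5/2}dt\le C\varepsilon^{-1/2}.$$
Consequently
$$\sup_\xi E\exp\Big(c\,\varepsilon^{1/2}\int_\tau^T\langle\xi_t-\bar X_t\rangle^{-5/2}dt\Big)\le2.\tag{14}$$
By (10) and $r_{ij}\ge\varepsilon$, w.o.p. $\int_0^T\mathbf 1^{ij}r_{ij}^{-b}dt\le\Lambda^2\varepsilon^{2-b}$ for $b=3,4$ and all pairs.

Apply (11) to $\int_I\mathbf 1^{ij}(r_{ij}+\ell)^{-3}dt$ and $\int_I\mathbf 1^{ij}r_{ij}^{-4}dt$, truncated at these levels. By (6), we may take for $\mu$ the numbers $C\log(2+\frac1{\varepsilon+\ell})\int_It^{\theta-1}dt$ and $C\varepsilon^{-1}\int_It^{\theta-1}dt$. This proves the first two bounds. Grids give uniformity in $I$ and $\alpha$.

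Let $d_{ij}$ be the minimum of $r_{ij}$ on $[\tau^{ij},T]$. By (12), $r_{ij}\le2d_{ij}$ for a time $d_{ij}^2/(16\Lambda^2)$ after the minimum is attained, or else until time $T$. Therefore
$$d_{ij}^{-1}\le C\Lambda^2\int_0^T\mathbf 1^{ij}r_{ij}^{-3}dt+2r_{ij}(T)^{-1}.$$
The bounds already proved give $\frac1n\sum_jd_{ij}^{-1}\le C\Lambda^3$. The third bound now follows from $r_{ij}^{-4}\le d_{ij}^{-1}r_{ij}^{-3}$ and Cauchy–Schwarz in $j$.

(c) On $\{\tau^j>0\}$, the pair $(\tau^j,X_0^j)$ has density $|g|/\bar h$. So the first bound follows from (11) and (7).

For the second, let $V(t)=|\cdot|^{-2}*|g(t)|$ and $U=\int_{\tau^i}^TV(t,X_t^{i,\alpha})dt$. Since $\|V(t)\|_q\le C$ and $q>3$, we have $E_{s,x}\int_s^tV(t',\bar X_{t'})dt'\le C(t-s)^{1/2}$. For $\alpha=0$ and $\lambda\ge1$, Khasminskii's lemma on $C\lambda^2$ subintervals gives $Ee^{\lambda U}\le e^{C\lambda^2}$. Hence $U\le\Lambda^{3/4}$ w.o.p., and (10) extends this to each $\alpha$.

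Put $r_0=\Lambda n^{-1/2}$. Apply (11) to $b_{ij}^{-2}1\{b_{ij}>r_0\}$ and to $b_{ij}^{-1}1\{b_{ij}\le r_0\}$, each multiplied by $1\{\tau^j>\tau^i,\ U\le\Lambda^{3/4}\}$. The parameters $(\mu,A)$ are $(C\Lambda^{3/4},r_0^{-2})$ and $(Cr_0\Lambda^{3/4},\varepsilon^{-1})$. This gives the claim. ∎

## 4. Linear stability

**Lemma 6 (small scales average out).** Let $\kappa>0$, $\ell=n^{-\kappa}$ and $c_0=\min(\theta\kappa,\beta/5)$. Fix $i$ and $s$, and let $\omega^j$ be $\mathcal F_s$-measurable scalars with $|\omega^j|\le1$. Then w.o.p., uniformly in these choices,
$$\sup_\alpha\sup_{t\ge s}\Big|\int_s^t\sum\nolimits_j^*N_\ell(X^{ij,\alpha})\omega^j\,dt'\Big|\le n^{-c_0}.$$

*Proof.* The expression is $Cn^4$-Lipschitz in $\alpha$, so it suffices to bound it by $o(n^{-c_0})$ for fixed $\alpha$. For $t\ge s_j:=s\vee\tau^{ij}$, Itô's formula gives
$$\int_{s_j}^tN_\ell(X^{ij,\alpha})dt'=\Psi_\ell(X_{s_j}^{ij,\alpha})-\Psi_\ell(X_t^{ij,\alpha})+\int_{s_j}^t\nabla\Psi_\ell(X^{ij,\alpha})\,dX^{ij,\alpha}.$$
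Multiply by $\omega^j/n$ and sum. Either $s_j=s\vee\tau^i$, or $s_j=\tau^j>\tau^i$. So (8) and Lemma 5(a),(c) bound the boundary terms by $C(\ell^{2\theta}+\Lambda^2\delta^2)$.

By Lemma 5(a),(b), the function $\mathcal H=\sum_j^*|\nabla\Psi_\ell(X^{ij,\alpha})|$ satisfies $\|\mathcal H\|_{L^2(0,T)}\le C(\ell^{2\theta}+\Lambda\delta)$. The drift of $X^{ij,\alpha}$ is $u^\varepsilon(\bar X^i)-u^\varepsilon(\bar X^j)+\alpha(\dot y^i-\dot y^j)$. By Cauchy–Schwarz in time, (6), and the last bound of Lemma 5(b), it contributes at most $C\|\mathcal H\|_{L^2}+C\Lambda^2\delta^{1/2}$.

The martingale part has bracket at most $C\|\mathcal H\|_{L^2}^2$. By the exponential martingale inequality, it is at most $C\Lambda(\ell^{2\theta}+\Lambda\delta)$ w.o.p. Since $\delta\le n^{-\beta/2}$, all terms are $o(n^{-c_0})$. ∎

Call an operator on families of vector-valued processes *admissible* if it is a sum of boundedly many operators
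$$(\mathcal A\xi)^i_t=\int_0^t\int_{[0,1]}\sum\nolimits_j^*k(X_s^{ij,\alpha})\big(P_s^{ij}\xi_s^i+Q_s^{ij}\xi_s^j\big)\,\pi(d\alpha)\,ds.$$
Here $k$ is a scalar entry of $\nabla K_\varepsilon$ and $\pi$ is a probability measure. The matrices $P^{ij},Q^{ij}$ are adapted and bounded by $C$, and their increments over $[s,t]$ are at most $C(t^\theta-s^\theta+\delta^{1/2})$. For $\gamma>0$ put
$$W(t)=n^{\gamma t^\theta},\qquad \|\xi\|_{m,t}=\sup_{s\le t}W(s)^{-1}|\xi^*_s|_m.$$

**Proposition 7.** For each $\gamma>0$ there are $m_0$ and $C_\gamma$ with the following property. If $\mathcal A$ is admissible and $\xi$ is continuous and adapted, then w.o.p.
$$\|\xi\|_{m,t}\le C_\gamma\|\xi-\mathcal A\xi\|_{m,t}\qquad\text{for all }t\le T\text{ and }m\in[m_0,\infty].$$

*Proof.* Take $\kappa,\ell,c_0$ as in Lemma 6, with $\kappa$ to be chosen. Write $\mathcal A=\mathcal A^{\rm far}+\mathcal A^{\rm near}$ according to $\nabla K_\varepsilon=e^{\ell^2\Delta}\nabla K_\varepsilon+N_\ell$. Let $S=\lceil n^{c_0/2}\rceil$, $t_l=T(l/S)^{1/\theta}$ and $I_l=[t_{l-1},t_l]$. Then $|I_l|_*\le C/S$, and $P^{ij},Q^{ij}$ oscillate by at most $C/S$ on $I_l$.

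*Absolute bounds.* The matrix with off-diagonal entries $\frac1n\int_{I_l}\int\mathbf 1^{ij}r_{ij}^{-3}\,d\pi\,dt$ is symmetric and nonnegative. Its row sums are at most $C\Lambda/S$, by Lemma 5(b). By Schur's test, this also bounds its operator norm for every $|\cdot|_m$. So for any family $f$,
$$|(\mathcal Af)^*_s|_m\le\frac{C\Lambda}S\sum_{l:\,t_{l-1}<s}W(t_l)\,\|f\|_{m,s}\le\frac C\gamma W(s)\|f\|_{m,s}.$$
The last step sums a geometric series of ratio $e^{\gamma\Lambda T^\theta/S}$.

The far kernel is bounded by $C(r_{ij}+\ell)^{-3}$, so the same argument applies to it with $\kappa\Lambda$ in the row sums. Thus
$$\|\mathcal Af\|_{m,t}\le\frac C\gamma\|f\|_{m,t},\qquad \|\mathcal A^{\rm far}f\|_{m,t}\le\frac{C\kappa}\gamma\|f\|_{m,t},$$
where $C$ does not depend on $\kappa$ or $m$. Choose $\kappa$ with $C\kappa/\gamma\le1/4$.

*The near part.* Put $v=\mathcal A\xi$ and fix $s$. By Lemma 5(b), each $v^i$ is bounded by $C\Lambda|\xi^*_s|_\infty$ on $[0,s]$. It oscillates by at most $C\Lambda S^{-1}|\xi^*_s|_\infty$ on $I_l\cap[0,s]$. The weights $P^{ij}v^i+Q^{ij}v^j$ satisfy the same bounds.

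In $\mathcal A^{\rm near}v$, freeze these weights at the left endpoint of each $I_l$. By Lemma 5(b), the total error is at most $C\Lambda^2S^{-1}|\xi^*_s|_\infty$. Apply Lemma 6 to each component of the frozen weights, divided by its largest modulus over $j$. The frozen terms sum to at most $CSn^{-c_0}\Lambda|\xi^*_s|_\infty$. Hence, for $m\ge m_0:=4/c_0$ and all $s$,
$$|(\mathcal A^{\rm near}v)^*_s|_m\le C\Lambda^2n^{-c_0/2}n^{1/m}|\xi^*_s|_m\le\tfrac14|\xi^*_s|_m.$$

*Conclusion.* Let $f=\xi-v$. Then $v=\mathcal Af+\mathcal A^{\rm far}v+\mathcal A^{\rm near}v$. In the norm $\|\cdot\|_{m,t}$,
$$\|v\|\le\frac C\gamma\|f\|+\frac14\|v\|+\frac14\big(\|f\|+\|v\|\big).$$
So $\|v\|\le C_\gamma\|f\|$, and the claim follows. ∎

## 5. The error equations

Let $E_j$ denote integration over $(\tau^j,X_0^j,B^j)$. We apply it only to functionals of the independent processes (3). Put
$$F^i=\sum\nolimits_j^*K_\varepsilon(\bar X^{ij})\bar\Omega^j-\mathbf 1^iu^\varepsilon(\bar X^i).$$
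For $k=\nabla K_\varepsilon$ or $k=\Psi$, write $k_t^{ij}(x)=[k(x)\bar\Omega_t^j]\bar\Phi_t^i$. By (6), $|\partial_tk_t^{ij}|\le Ct^{\theta-1}|k|$.

Subtracting (3) from (2) gives, on $[0,\sigma]$,
$$y=\mathcal A_1y+e,\qquad z=\mathcal A_2z+f,\tag{15}$$
where
$$(\mathcal A_1\xi)^i_t=\int_0^t\int_0^1\sum\nolimits_j^*[\nabla K_\varepsilon(X^{ij,\alpha})\bar\Omega^j](\xi^i-\xi^j)\,d\alpha\,ds,$$
$$(\mathcal A_2\xi)^i_t=\int_0^t\sum\nolimits_j^*\Big([\nabla K_\varepsilon(X^{ij,1})(\bar\Omega^j+z^jh^j)]\xi^i+[\nabla K_\varepsilon(X^{ij,1})\xi^jh^j]\bar\Phi^i\Big)ds,$$
$$e^i_t=\int_0^t\Big(\sum\nolimits_j^*K_\varepsilon(X^{ij,1})z^jh^j+F^i\Big)ds,$$
$$f^i_t=\int_0^t\Big(\sum\nolimits_j^*(\nabla K_\varepsilon)^{ij}(X^{ij,1})-\mathbf 1^i\nabla u^\varepsilon(\bar X^i)\bar\Phi^i\Big)ds.$$
Both operators are admissible, by (6) and $|z^j|\le\delta^{1/2}$.

To treat $f$, let $\alpha\in\{0,1\}$ and $H^{ij,\alpha}=\mathbf 1^{ij}\nabla\Psi^{ij}(X^{ij,\alpha})$. Itô's formula gives
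$$\int_0^t\mathbf 1^{ij}(\nabla K_\varepsilon)^{ij}(X^{ij,\alpha})ds=R_t^{ij,\alpha}+\alpha\int_0^tH^{ij,\alpha}(\dot y^i-\dot y^j)ds+\sqrt{2\nu}\int_0^tH^{ij,\alpha}(dB^i-dB^j).\tag{16}$$
Here $R_t^{ij,\alpha}=0$ for $t\le\tau^{ij}$, and afterwards
$$R_t^{ij,\alpha}=-\Big[\Psi_s^{ij}(X_s^{ij,\alpha})\Big]_{s=\tau^{ij}}^{s=t}+\int_{\tau^{ij}}^t\Big((\partial_s\Psi^{ij})(X^{ij,\alpha})+H^{ij,\alpha}\big(u^\varepsilon(\bar X^i)-u^\varepsilon(\bar X^j)\big)\Big)ds.$$

By Lemma 3(3), $\mathbf 1^i\nabla u^\varepsilon(\bar X^i)\bar\Phi^i=E_j[\mathbf 1^{ij}(\nabla K_\varepsilon)^{ij}(\bar X^{ij})]$. Apply $E_j$ to (16) with $\alpha=0$; stochastic Fubini applies because $H^{ij,0}$ is bounded. Subtract the result from (16) with $\alpha=1$ and average over $j$. This gives
$$f^i=\mathcal R^i+\mathcal S^i+M^i+O(1/n),\tag{17}$$
where the last term accounts for the omission of $j=i$, and
$$\mathcal R^i_t=\frac1n\sum_j\Big(R_t^{ij,1}-R_t^{ij,0}+\int_0^tH^{ij,1}(\dot y^i-\dot y^j)ds\Big),\qquad \mathcal S^i=\frac1n\sum_j(1-E_j)R^{ij,0},$$
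$$M^i_t=\frac{\sqrt{2\nu}}n\sum_j\int_0^t\Big((H^{ij,1}-E_jH^{ij,0})\,dB^i-H^{ij,1}dB^j\Big).$$
Finally put
$$\tilde F^i=\frac1n\sum_j(1-E_j)H^{ij,0},\qquad Z^i=\zeta^{i,0}+\zeta^{i,1}+|F^i|+|\tilde F^i|,\qquad \delta_1=(\varepsilon^\theta+\delta)\delta.$$

**Lemma 8 (consistency).** For each interval $I$,
$$\max_i\|Z^i\|_{L^2(I)}\prec\delta|I|_*^{1/2},\qquad \max_i\sup_t\Big(|\mathcal S_t^i|+\Big|\int_0^tF^ids\Big|\Big)\prec\delta_1.$$

*Proof.* We use Rosenthal's inequality [Pi]. For i.i.d. Hilbert-valued $\xi^j$ and $m\ge2$, it gives
$$\Big\|\frac1n\sum_j(\xi^j-E\xi^j)\Big\|_{L^m}\le C_m\big(n^{-1/2}\|\xi\|_{L^2}+n^{-1+1/m}\|\xi\|_{L^m}\big).$$
We apply it conditionally on the data of particle $i$, and then use Markov's inequality with $m$ arbitrarily large.

The terms $\zeta^{i,\alpha}$ are covered by Lemma 5(b). Both $\tilde F^i$ and $F^i+n^{-1}\mathbf 1^iu^\varepsilon(\bar X^i)$ are centred averages of terms bounded by $C\mathbf 1^{ij}\langle\bar X^{ij}\rangle^{-2}$. Work in the Hilbert space $L^2(I)$. By (6), $\|\xi\|_{L^2}^2\le C\varepsilon^{-1}|I|_*$. By (14), $\|\xi\|_{L^m}\le C_m/\varepsilon$. The resulting bound is $C_m(\delta|I|_*^{1/2}+n^{1/m}\delta^2)$. Since $\delta\le|I|_*^{1/2}$, the first claim follows.

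For $\int_0^tF^i$, the summands are bounded by $C(\int_0^T\mathbf 1^{ij}\langle\bar X^{ij}\rangle^{-5/2})^{4/5}$. By (14), their $L^m$ norms are at most $C_m\varepsilon^{-2/5}$. This gives the bound $n^{-1/2}\varepsilon^{-2/5}=\varepsilon^{1/10}\delta\le\delta_1$.

For $\mathcal S^i$, the Lipschitz bound on $u^\varepsilon$ gives, for $t\ge\tau^{ij}$,
$$|R_t^{ij,0}|\le C\Big(\langle\bar X_t^{ij}\rangle^{-1}+\langle\bar X_{\tau^{ij}}^{ij}\rangle^{-1}+\int_{\tau^{ij}}^ts^{\theta-1}\langle\bar X_s^{ij}\rangle^{-1}ds\Big)\le\frac C\varepsilon.$$
Use $\langle x\rangle^{-2}\le\varepsilon^{2\theta-1}|x|^{-1-2\theta}$ and (7), treating $\tau^j\le\tau^i$ and $\tau^j>\tau^i$ separately in the middle term. This gives $E_j|R_t^{ij,0}|^2\le C\varepsilon^{2\theta-1}$. Rosenthal's bound is then $C_m(\varepsilon^\theta\delta+n^{1/m}\delta^2)$.

A polynomially fine grid gives the suprema in $t$. For $\mathcal S^i$, the increments between grid points are controlled by (8), (12) and $E_j|\bar X^j_t-\bar X^j_s|\le C|t-s|^{1/2}$. ∎

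Define
$$Y_t=|y^*_t|_\infty,\qquad D_t=|z^*_t|_{m_1},\qquad \mathcal B_t=\Lambda t^{\theta-1}Y_t+t^{\theta-1/2}D_t.$$

**Lemma 9.** W.o.p., for all $i$ and almost all $t$,
$$|\dot e^i-F^i|\le C\big(t^{\theta-1/2}D_t+|z_t|_\infty Z^i\big),\qquad |\dot y^i|+\Big(\frac d{dt}\langle M^i\rangle\Big)^{1/2}\le C(\mathcal B+Z^i),\tag{18}$$
where $\langle M^i\rangle$ is the bracket. For all $I=[s,t]$,
$$|\mathcal R_t^i-\mathcal R_s^i|\le C\Lambda^{3/4}\sup_{t'\in I}\frac{Y_{t'}}{\sqrt{t'}}+C\Lambda^2\delta_1+C|I|_*^{1/2}\Big(\|\mathcal B\|_{L^2(I)}+\Lambda^2\max_j\|Z^j\|_{L^2(I)}\Big).\tag{19}$$

*Proof.* The bound on $\dot e^i$ follows from Lemma 5(a). In (9), use the first entry of the minimum for distant indices and the second for close ones. For $k=K_\varepsilon$ or $k=\nabla\Psi$, this gives
$$\sum\nolimits_j^*|k(X^{ij,1})-k(X^{ij,0})|\le C(\Lambda t^{\theta-1}Y_t+Z^i).\tag{20}$$
This bounds $\dot y^i$. After adding $\tilde F^i$, it also bounds the $dB^i$ integrand of $M^i$. The $dB^j$ integrals contribute at most $C(\zeta^{i,1})^2dt$ to the bracket. This proves (18).

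In the same way,
$$\sum\nolimits_j^*|\Psi(X^{ij,1})-\Psi(X^{ij,0})|\le C(t^{\theta-1/2}Y_t+\Lambda^2\delta^2).$$
This controls the $\partial_s\Psi^{ij}$ terms in $\mathcal R_t^i-\mathcal R_s^i$, and the boundary terms at times $t$ and $s\vee\tau^i$. The other boundary terms occur at birth times $\tau^j\in I$ with $\tau^j>\tau^i$. They are controlled by (9) and Lemma 5(c). Since $n^{-1/2}\le\delta_1$, we obtain the first two terms of (19).

By (6) and (20), the terms containing $u^\varepsilon$ are at most $C|I|_*^{1/2}\|\mathcal B+Z^i\|_{L^2(I)}$.

By (18), the terms containing $\dot y$ are at most $C\int_I\sum_j^*r_{ij}^{-2}(\mathcal B+Z^i+Z^j)$, with $\alpha=1$. For $\mathcal B$, use Cauchy–Schwarz and $\|\sum_j^*r_{ij}^{-2}\|_{L^2(I)}\le C|I|_*^{1/2}$, which follows from Lemma 5(a),(b). For $Z^i+Z^j$, use Cauchy–Schwarz for each $j$, and then the last bound of Lemma 5(b). ∎

## 6. Proof of the upper bounds in Theorem 1

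Fix $\gamma,\eta>0$ and a finite $m\ge\max(m_0,m_1)$. Constants may now depend on these numbers. Put
$$\mathsf D=\|z\|_{m,T}=\|z\|_{m,\sigma}\le1,\qquad \mathsf G=\mathsf D+n^\eta\delta.$$
The pathwise inequalities below hold w.o.p. Note that $D_t\le W(t)\mathsf D$ and $\int_0^ts^{\theta-1}W(s)^l\,ds\le CW(t)^l/\Lambda$ for $l=1,2$.

By (18) and Lemma 8,
$$|e_t^i|\le C\sqrt t\Big(\int_0^ts^{\theta-1}D_s\,ds+\|Z^i\|_{L^2(0,T)}\Big)\le C\Lambda^{-1}\sqrt t\,W(t)\mathsf G.$$
Apply Proposition 7 to the first equation of (15), with exponent $\infty$, on $[0,t\wedge\sigma]$. This gives
$$Y_t\le C\Lambda^{-1}\sqrt t\,W(t)\mathsf G.$$
Hence $\mathcal B_t\le Ct^{\theta-1/2}W(t)\mathsf G$. By (18) and Lemma 8,
$$\|\mathcal B\|_{L^2(0,t)}+\|\dot y^i\|_{L^2(0,t)}+\langle M^i\rangle_t^{1/2}\le C\Lambda^{-1/2}W(t)\mathsf G.\tag{21}$$

Now (19) and Lemma 8 give $|\mathcal R_t^i|+|\mathcal S_t^i|\le C\Lambda^{-1/4}W(t)\mathsf G$. Apply Proposition 7 to the second equation of (15), and use (17):
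$$\mathsf D\le C\Lambda^{-1/4}\mathsf G+C\|M\|_{m,T}.\tag{22}$$

Choose $\lceil\Lambda\rceil$ times $s_l$ that divide $[0,T]$ into intervals on which $W$ varies by a bounded factor. The Burkholder–Davis–Gundy inequality and (21) give
$$E\|M\|_{m,T}^m\le C\sum_lW(s_l)^{-m}E|M^*_{s_l}|_m^m\le C\Lambda^{1-m/2}E\mathsf G^m.$$
The exceptional events are harmless here and in (22), because $\langle M^i\rangle_T\le Cn^4$, $\mathsf D\le1$ and $\mathsf G\ge1/n$ always.

Since $m>4$, (22) yields
$$\|\mathsf D\|_{L^m}\le C\Lambda^{-1/4}\big(\|\mathsf D\|_{L^m}+n^\eta\delta\big).$$
So $\|\mathsf D\|_{L^m}\le n^\eta\delta$ for large $n$. By Markov's inequality and (21), with probability $1-O(n^{-\eta m})$,
$$\max_i\big(\|\dot y^i\|_{L^2(0,T)}+z_T^{i*}\big)\le Cn^{\gamma T^\theta+1/m+2\eta}\delta.$$
We may take $\gamma$ and $\eta$ arbitrarily small, and then $m$ arbitrarily large. Therefore
$$\max_i\big(\|\dot y^i\|_{L^2(0,T)}+z_T^{i*}\big)\prec\delta.\tag{23}$$

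Because $\delta\le n^{-\beta/4}\delta^{1/2}$, w.o.p. the stopping threshold is not reached, and $\sigma=T$. This proves (a). If $R<\infty$, the errors are always at most $Cn^3$, so the upper bound in (b) follows. ∎

## 7. Proof of the lower bound

Fix $b\in(0,\beta\theta]$. Put $\lambda=n^{-b}$ and $I=[T-\lambda,T]$. Then $|I|_*\le C\lambda$ and $\delta_1\le2\lambda\delta$. We bound the increment $\mathcal N=M_T^1-M_{T-\lambda}^1$ from above and from below.

**Step 1: upper bound.** By (18), (23) and Lemma 8, $|e^*_T|_\infty\prec D_T+\delta_1$. Proposition 7, with $\gamma$ arbitrarily small, gives $Y_T\prec D_T+\delta_1$. By (23), $\|\mathcal B\|_{L^2(I)}\prec\lambda^{1/2}\delta$. So (19) and Lemma 8 give
$$|\mathcal R_T^1-\mathcal R_{T-\lambda}^1|+|\mathcal S_T^1-\mathcal S_{T-\lambda}^1|\prec D_T+\lambda\delta.$$
By Lemma 5(b) and (23), the increment of $(\mathcal A_2z)^1$ over $I$ is $\prec\lambda\delta$. Since $\sigma=T$ w.o.p., (15) and (17) give $|\mathcal N|\prec z_T^{1*}+D_T+\lambda\delta$. Exchangeability gives $\|D_T\|_{L^{m_1}}=\|z_T^{1*}\|_{L^{m_1}}$. Hence, for large $n$,
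$$\|\mathcal N\|_{L^2}\le n^{b/4}\big(\|z_T^{1*}\|_{L^{m_1}}+\lambda\delta\big).\tag{24}$$

**Step 2: lower bound.** Integrals against different $B^j$ are orthogonal, so
$$E|\mathcal N|^2\ge\frac cn\int_IE|H_t^{12,1}|^2dt.$$
For $x,\omega\ne0$, the matrix $\Psi^0(x)\omega$ is nonzero. Indeed, it sends $v\perp x$ to a nonzero multiple of $v\wedge\omega$. Euler's identity $x\cdot\nabla\Psi^0=-\Psi^0$ and compactness then give $|\nabla\Psi^0(x)\omega|\ge c|x|^{-2}|\omega|$.

For $|x|\ge\varepsilon$ we have $|\nabla\Psi-\nabla\Psi^0|(x)\le C\varepsilon|x|^{-3}$. Also $|\bar\Phi^{-1}|\le R_0$ and $|h^j|=\bar h$. So, for a large constant $A_1$ and any constant $A_2>A_1$, we have $|H_t^{12,1}|\ge c\varepsilon^{-2}$ on the event
$$\{\tau^{12}\le t,\ A_1\varepsilon\le|X_t^{12,1}|\le A_2\varepsilon\}.$$

For $t\in I$ and $r\le1$, the independent particles satisfy
$$cr^3\le P(\tau^{12}\le t,\ |\bar X_t^{12}|\le r)\le Cr^3.$$
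The upper bound follows from (6). For the lower bound, note that $P(\tau>t)\le C\lambda$ and $E|\bar X_t-X_0|\le C$. Thus a fixed cube has $\rho_t$-mass at least $1/2$. Divide it into $Cr^{-3}$ cubes of diameter at most $r$, and apply Cauchy–Schwarz to their masses.

If $A_2/A_1$ is large, the event above therefore has probability at least $c\varepsilon^3$ for the independent particles. The reverse form of (10) and $\varepsilon\ge1/n$ give the same bound for $X^{12,1}$, with a smaller $c$. Consequently
$$E|\mathcal N|^2\ge c\,n^{-1}\lambda\,\varepsilon^{-4}\varepsilon^3=c\lambda\delta^2.$$

**Step 3.** Comparing with (24) gives $\|z_T^{1*}\|_{L^{m_1}}\ge n^{-b}\delta$ for large $n$. By (23), for every $A$,
$$(n^{-b}\delta)^{m_1}\le E(z_T^{1*})^{m_1}\le(n^b\delta)^{m_1-1}Ez_T^{1*}+O(n^{-A}).$$
Hence $E\sup_t|\Phi_t^1-\bar\Phi_t^1|\ge Ez_T^{1*}\ge n^{-2m_1b}\delta$ for large $n$. Since $b$ is arbitrarily small, Theorem 1 is proved. ∎

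## 8. Proof of Theorem 2

The pathwise bound follows from Theorem 1(b) and Lemma 3(4).

Let $\bar\mu_t^n$ be the particle vorticity built from (3). By Lemma 3(3), it is an average of i.i.d. terms with mean $w^\varepsilon(t)$. Computing variances gives
$$E|\langle\bar\mu_t^n-w^\varepsilon(t),f\rangle|\le C\|f\|_\infty n^{-1/2},\qquad E\|K_\varepsilon*\bar\mu_t^n-u^\varepsilon(t)\|_2^2\le\frac Cn\|K_\varepsilon\|_2^2\le C\delta^2.$$
Theorem 1(b) controls $\langle\mu_t^n-\bar\mu_t^n,f\rangle$, and Lemma 3(3),(4) controls $\langle w^\varepsilon(t)-w(t),f\rangle$. This proves the vorticity bound.

Since (13) holds for every centre, the splitting in Lemma 5(a) applies around any point $x$. As in (18) and (20), w.o.p.
$$|K_\varepsilon*(\mu_t^n-\bar\mu_t^n)(x)|\le C\mathcal B_t+\frac{C\Lambda}n\sum_{\alpha=0,1}\Big(\sum_{j=1}^n\langle x-X_t^{j,\alpha}\rangle^{-4}\Big)^{1/2}.$$
The last term has $L^2(\mathbb R^3)$ norm at most $C\Lambda\delta$. By (23), $\sup_t\sqrt t\,\mathcal B_t\prec\delta$. The left side is always at most $Cn^2$, so we may take expectations. The variance bound above and the $L^q$ bound in Lemma 3(4) complete the proof. ∎

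## References

- [CL] E. Carlen, M. Loss, Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier–Stokes equation, *Duke Math. J.* 81 (1995).
- [EP] R. Esposito, M. Pulvirenti, Three-dimensional stochastic vortex flows, *Math. Methods Appl. Sci.* 11 (1989).
- [FGP] F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, *Invent. Math.* 180 (2010).
- [F06] J. Fontbona, A probabilistic interpretation and stochastic particle approximations of the 3-dimensional Navier–Stokes equations, *Probab. Theory Related Fields* 136 (2006).
- [F10] J. Fontbona, Stochastic vortex method for forced three-dimensional Navier–Stokes equations and pathwise convergence rate, *Ann. Appl. Probab.* 20 (2010), 1761–1800; arXiv:0809.4947.
- [GC] F. Giovagnini, D. Crisan, A uniform particle approximation to the Navier–Stokes-alpha models in three dimensions with advection noise, arXiv:2504.12960.
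- [HZZ] Z. Hao, X. Zhang, X. Zhao, Quantitative propagation of chaos and fluctuations for kinetic McKean–Vlasov SDEs with singular interaction kernels, arXiv:2607.13379.
- [JTT] J.-F. Jabir, D. Talay, M. Tomašević, Mean-field limit of a particle approximation of the one-dimensional parabolic–parabolic Keller–Segel model without smoothing, *Electron. Commun. Probab.* 23 (2018).
- [JW] P.-E. Jabin, Z. Wang, Quantitative estimates of propagation of chaos for stochastic systems with $W^{-1,\infty}$ kernels, *Invent. Math.* 214 (2018).
- [L1] D.-G. Long, Convergence of the random vortex method in two dimensions, *J. Amer. Math. Soc.* 1 (1988), 779–804.
- [L2] D.-G. Long, Convergence of the random vortex method in three dimensions, technical report, escholarship.org/uc/item/1360137t.
- [LP] D. Lazarovici, P. Pickl, A mean field limit for the Vlasov–Poisson system, *Arch. Ration. Mech. Anal.* 225 (2017).
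- [ORT] C. Olivera, A. Richard, M. Tomašević, Quantitative particle approximation of nonlinear Fokker–Planck equations with singular kernel, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (2023).
- [Ph] R. Philipowski, Stochastic interacting particle systems and nonlinear partial differential equations from fluid mechanics, *RIMS Kôkyûroku Bessatsu* B6 (2008), 201–211.
- [Pi] I. Pinelis, Optimum bounds for the distributions of martingales in Banach spaces, *Ann. Probab.* 22 (1994).
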